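\documentclass[aps,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{On the exact range of nonergodicity for Nos\'e-Hoover type thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukuda, Moritsugu, and Fukunishi showed that every thermostat of Nos\'e-Hoover type, i.e., with a scalar friction coefficient, is nonergodic for a harmonic oscillator with a repeated frequency. We give a necessary and sufficient condition for this failure, valid for every smooth confining potential on $\R^n$. Three linear first-order equations describe the invariant functions common to all such thermostats, and some smooth deterministic thermostat of this type has no others. For analytic potentials with $n\le3$, the failure is equivalent to a continuous symmetry. For every $n\ge32$, however, it occurs for a convex quartic potential whose symmetry group is finite. We also show that a suitable, arbitrarily weak modulation of the Nos\'e mass makes the Nos\'e-Hoover equation ergodic for all harmonic oscillators with distinct frequencies at once. With one modulated mass for each degree of freedom, ergodicity can be attained for every smooth confining potential.
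\end{abstract}
\maketitle

\section{Introduction}

The Nos\'e-Hoover (NH) equation~\cite{Nose,Hoover} controls the temperature in molecular dynamics through a force $\lambda p$, where $p\in\R^n$ is the momentum and the scalar $\lambda$ is determined dynamically. Many later equations of motion (EOM), including the NH chain~\cite{NHC} and the moment methods~\cite{HH,GGMT}, change the rule for $\lambda$ and keep the form of this force. They are said to be of NH type. They preserve the Boltzmann-Gibbs (BG) distribution, and ergodicity is the property which guarantees that a single trajectory samples it.

The rigorous results on these EOM are mostly negative. Legoll, Luskin, and Moeckel~\cite{LLM1,LLM2} used KAM theory to prove nonergodicity of the NH equation for one-dimensional oscillators with a large Nos\'e mass. Butler~\cite{Butler1,Butler2} extended this to other single thermostats and to multidimensional integrable systems. These results concern particular thermostats, and leave open that a better rule for $\lambda$ succeeds. Promising rules have been found for one-dimensional systems~\cite{HSH,Tapias}, with numerical evidence of ergodicity.

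Fukuda, Moritsugu, and Fukunishi~\cite{FMF} found a failure that no rule for $\lambda$ can repair. If an $n$-dimensional harmonic oscillator ($n$HO) has a repeated frequency, then the sign of an angular momentum is conserved by \emph{every} NH type EOM. They traced this to the symmetry of the oscillator. As a remedy they proposed a splitting NH equation, with a separate friction coefficient for each degree of freedom, and tested it numerically. Their work raises three questions. For which potentials do all NH type thermostats fail? Is symmetry always the reason? Can splitting always remove the failure?

In this paper we answer these questions. A function of $(x,p)$ that is unchanged by free flight, by kicks along the force, and by rescaling of $p$ is conserved by every NH type EOM. Our main theorem is the converse: for every smooth confining potential, there is a smooth NH type thermostat that preserves the BG distribution and conserves \emph{nothing else} (Theorem~\ref{main}). By determining when such functions exist, we obtain the following.
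\begin{itemize}
\item[(i)] An $n$HO admits an ergodic NH type thermostat if and only if its frequencies are distinct. When they are not, the direction of the collection of angular momenta is the complete unavoidable invariant.
\item[(ii)] An analytic potential admits one if its Hessian at some critical point has distinct nonzero eigenvalues.
\item[(iii)] For $n\le3$, an analytic potential admits one if and only if it has no continuous symmetry.
\item[(iv)] For every $n\ge32$, there is a strictly convex quartic potential that has only finitely many symmetries and admits none.
\end{itemize}
In case (ii) it suffices to modulate the mass in the original NH equation by an arbitrarily small amount. The splitting NH equation with modulated masses works for every potential (Theorem~\ref{mass}). The modulations are obtained from Baire's theorem, so we give neither a formula for them nor a rate of convergence.

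The closest positive result that we know is due to Leimkuhler, Noorizadeh, and Theil~\cite{LNT}. They added Brownian noise to the NH variable and used Lie brackets to prove ergodicity for harmonic oscillators with distinct frequencies. Our EOM are autonomous ordinary differential equations within the class of Ref.~\cite{FMF}, and the potential is arbitrary. Lie brackets were used as a test for nonergodicity of thermostats in Ref.~\cite{SDC}, and a thermostat parameter, the temperature, was coupled to an auxiliary dynamics in Ref.~\cite{FM}. Our existence proof combines the argument of Kakutani's random ergodic theorem~\cite{Kakutani} with a category argument. Generic ergodicity of control systems driven by a flow was studied by Nerurkar and Sussmann~\cite{NS} for linear equations on compact groups; here the driven system is nonlinear and noncompact. The geometry behind (iii) and (iv) is that of Riemannian foliations~\cite{GG,Radeschi}.

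Section~\ref{sec:eom} fixes the class of EOM. Section~\ref{sec:non} treats the invariant functions common to this class. In Section~\ref{sec:mod} we introduce the modulated EOM, and in Section~\ref{sec:erg} we derive the main theorems. The category argument is given in the Appendix.

\section{Equations of motion\label{sec:eom}}

We call a potential $U:\R^n\to\R$ \emph{confining} if it is of class $C^\infty$, it is bounded below, and $e^{-U}$ is integrable. All potentials below are confining. We choose units with $k_{\mathrm B}T_{\mathrm{ex}}=1$ and consider
\begin{equation}
\left.
\begin{array}{l}
\dot x=p\in\R^n,\\
\dot p=-\nabla U(x)+\lambda(\omega)\,p\in\R^n,\\
\dot\zeta=\Lambda(\omega)\in\R^m,
\end{array}\right\} \label{eom}
\end{equation}
where $\omega=(x,p,\zeta)$. A symmetric positive-definite mass matrix $\mathbf M$ is reduced to this case by $(x,p)\mapsto(\mathbf M^{1/2}x,\mathbf M^{-1/2}p)$.

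Following Ref.~\cite{FMF}, an \emph{NH type thermostat} for $U$ is a pair of $C^1$ functions $(\lambda,\Lambda)$, with any $m$, such that Eq.~(\ref{eom}) has a complete flow $\{T_t\}$ preserving a finite measure equivalent to the Lebesgue measure. A measurable function $f$ is \emph{invariant} if $f\circ T_t=f$ almost everywhere (a.e.) for each $t$. The flow is ergodic if and only if all bounded invariant functions are constant. Functions that agree a.e.\ are identified.

\begin{example}
The original NH equation with mass $Q>0$ has $m=1$, $\lambda=-\zeta/Q$, and $\Lambda=|p|^2-n$.
\end{example}

We let vector fields act on bounded functions in the sense of distributions. The smooth fields that annihilate a given function are closed under sums, multiplication by smooth functions, and Lie brackets. If $X$ is smooth with complete flow $\{T_t\}$ and $f$ is bounded, then
\begin{equation}
(\partial_s+X)G=0\quad\text{for}\quad G(s,\omega):=f(T_{-s}\omega), \label{transport}
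\end{equation}
because the map $(s,\omega)\mapsto(s,T_{-s}\omega)$ carries $\partial_s+X$ to $\partial_s$. We also need the following standard fact.

\begin{lemma}\label{weak}
Let $X$ be a complete $C^1$ field and $f$ a bounded measurable function. If $Xf=0$, then $f$ is invariant. The converse holds if $X$ is smooth.
\end{lemma}

\begin{proof}
Let $f_\epsilon$ be mollifications of $f$. If $Xf=0$, then $Xf_\epsilon\to0$ in $L^1_{\mathrm{loc}}$ by Friedrichs' commutator lemma (Lemma II.1 of Ref.~\cite{DL}). Hence $f_\epsilon\circ T_t-f_\epsilon=\int_0^t(Xf_\epsilon)\circ T_s\,ds\to0$ in $L^1_{\mathrm{loc}}$. The converse follows from Eq.~(\ref{transport}).
\end{proof}

\section{Nonergodicity common to all NH type thermostats\label{sec:non}}

For a smooth function $a(x)$, define the fields of free flight, kick, and scaling by
\[
D=p\cdot\partial_x,\qquad C_a=\nabla a(x)\cdot\partial_p,\qquad S=p\cdot\partial_p .
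\]

\begin{definition}
$\mathcal I(U)$ is the space of $f\in L^\infty(\R^{2n})$ such that
\begin{equation}
Df=0,\qquad C_Uf=0,\qquad Sf=0. \label{three}
\end{equation}
We say that $U$ is obstructed if $\mathcal I(U)$ contains a nonconstant function.
\end{definition}

\begin{proposition}\label{easy}
Every $f\in\mathcal I(U)$ is invariant for every NH type thermostat. In particular, none of these thermostats is ergodic if $U$ is obstructed.
\end{proposition}

\begin{proof}
The field of Eq.~(\ref{eom}) is $D-C_U+\lambda S+\Lambda\cdot\partial_\zeta$, and each term annihilates $f$. Apply Lemma~\ref{weak}.
\end{proof}

\begin{example}\label{sym}
A continuous symmetry of $U$ is a nontrivial one-parameter group of Euclidean motions preserving $U$. Its generator has the form $Bx+c$ with $B$ antisymmetric. The momentum $\gamma=p\cdot(Bx+c)$ satisfies $D\gamma=C_U\gamma=0$ and $S\gamma=\gamma$. Thus $\operatorname{sgn}\gamma\in\mathcal I(U)$, and $U$ is obstructed. This is the mechanism of Ref.~\cite{FMF}.
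\end{example}

To solve Eq.~(\ref{three}), put $\Gamma(a,a')=\nabla a\cdot\nabla a'$. Direct calculation gives
\begin{equation}
\begin{gathered}
{}[S,D]=D,\qquad [S,C_a]=-C_a,\\
[C_a,D]=\nabla a\cdot\partial_x-(\nabla^2a\;p)\cdot\partial_p,\qquad
[C_{a'},[C_a,D]]=-C_{\Gamma(a,a')}.
\end{gathered}\label{brackets}
\end{equation}
The last relation is familiar from the Lie algebra generated by kinetic and potential energies~\cite{MM}. Let $\mathcal A$ be the smallest linear space of functions that contains $U$ and is closed under $\Gamma$. By Eq.~(\ref{brackets}), on any open set,
\begin{equation}
Df=C_Uf=0\quad\Longrightarrow\quad C_af=0\ \text{ for all }a\in\mathcal A. \label{closure}
\end{equation}
In particular $\mathcal A$ contains $U_1:=U$ and $U_{j+1}:=\Gamma(U,U_j)$. We set
\[
\Delta_U:=\det(\nabla U_1,\ldots,\nabla U_n).
\]

\begin{lemma}\label{rank}
If the gradients of the elements of $\mathcal A$ span $\R^n$ at a.e.\ point, then $U$ is not obstructed. This holds if $\Delta_U\neq0$ a.e. The latter condition holds if $U$ is real analytic and its Hessian at some critical point has distinct nonzero eigenvalues.
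\end{lemma}

\begin{proof}
Let $f\in\mathcal I(U)$. By Eq.~(\ref{closure}), $\partial_pf=0$ over the open set where the gradients span. This set has full measure, so $f$ depends only on $x$. Then $Df=0$ shows that $f$ is constant.

For the last assertion, let the critical point be $0$ and the Hessian be $\mathbf K=\mathrm{diag}(k_1,\ldots,k_n)$. Induction gives $\nabla U_j=2^{j-1}\mathbf K^jx+O(|x|^2)$. Therefore
\[
\Delta_U=2^{n(n-1)/2}\prod_ik_ix_i\prod_{i<j}(k_j-k_i)+O(|x|^{n+1}).
\]
Thus $\Delta_U$ is a nonzero analytic function, and its zero set is null.
\end{proof}

\subsection{Harmonic oscillator systems}

In normal coordinates, any $n$HO has the form $U=\frac12\sum_\alpha k_\alpha|x_\alpha|^2$, where $x_\alpha\in\R^{n_\alpha}$ and the $k_\alpha>0$ are distinct. We collect the angular momenta of the blocks into one vector $\gamma=(x_\alpha\wedge p_\alpha)_\alpha$.

\begin{proposition}\label{ho}
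If all $n_\alpha=1$, then $U$ is not obstructed. Otherwise, $\mathcal I(U)$ consists of the bounded measurable functions that are constant on the level sets of $\gamma/|\gamma|$.
\end{proposition}

\begin{proof}
The first statement follows from Lemma~\ref{rank}. In the second, the functions described belong to $\mathcal I(U)$ because $D\gamma=C_U\gamma=0$ and $S\gamma=\gamma$.

Conversely, let $f\in\mathcal I(U)$. Since $U_j=2^{j-2}\sum_\alpha k_\alpha^j|x_\alpha|^2$, each $|x_\alpha|^2$ lies in $\mathcal A$. So $f$ is annihilated by
\[
x_\alpha\cdot\partial_{p_\alpha}\quad\text{and}\quad[D,[x_\alpha\cdot\partial_{p_\alpha},D]]=2p_\alpha\cdot\partial_{x_\alpha}.
\]
Their flows generate the action of $SL(2,\R)$ on the pair $(x_\alpha,p_\alpha)$. Hence $f$ is invariant under the Lie group generated by these actions and by the positive scalings of $p$. After a change on a null set, $f$ is constant on the orbits of this group (Appendix B of Ref.~\cite{Zimmer}).

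Consider the invariant set of full measure on which each pair $(x_\alpha,p_\alpha)$ has rank $\min(2,n_\alpha)$. If $n_\alpha=1$, then $SL(2,\R)$ is transitive on such pairs. If $n_\alpha\ge2$, two such pairs with the same exterior product are bases of one plane, related by a matrix of determinant one. A scaling multiplies $\gamma$ by a positive number. The orbits in this set are therefore the level sets of $\gamma/|\gamma|$.
\end{proof}

\subsection{Systems with at most three degrees of freedom}

Let $U$ be analytic, and let $r$ be the maximum over $x$ of the dimension of $\{\nabla a(x)\mid a\in\mathcal A\}$. Since $U$ is not constant, $r\ge1$. Choose $a_1,\ldots,a_r\in\mathcal A$ with independent gradients at a point $x_0$. Choose a neighborhood of $x_0$ on which $\mathbf a=(a_1,\ldots,a_r)$ is a submersion with connected fibers, and let $L$ be the fiber through $x_0$. Let $N(y)$ be the $n\times r$ matrix whose columns are obtained from $\nabla a_1(y),\ldots,\nabla a_r(y)$ by Gram-Schmidt orthonormalization.

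\begin{lemma}\label{normal}
For each $a\in\mathcal A$ there is an analytic function $\hat a$ on $\R^r$ such that
\begin{equation}
a(y+N(y)v)=\hat a(v)\quad\text{for all }y\in L,\ v\in\R^r. \label{hat}
\end{equation}
\end{lemma}

\begin{proof}
By maximality of $r$, every element of $\mathcal A$ is a function of $\mathbf a$ in the chosen neighborhood. This applies to the Gram matrix $\Gamma(a_i,a_j)$. Thus $\mathbf a$ is a Riemannian submersion for the metric on its image given by the inverse Gram matrix, and $d\mathbf a(N(y)v)$ does not depend on $y\in L$. A Riemannian submersion maps geodesics orthogonal to a fiber to geodesics~\cite{ONeill}. For $y,y'\in L$ and small $v$, uniqueness of geodesics therefore gives $a(y+N(y)v)=a(y'+N(y')v)$. Both sides are analytic in $v$, so they agree for all $v$.
\end{proof}

The next proof is related to the theorem of Gromoll and Grove~\cite{GG} that one-dimensional Riemannian foliations of space forms are flat or homogeneous. Here the validity of Eq.~(\ref{hat}) for all $v$ gives homogeneity in the flat case as well.

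\begin{proposition}\label{low}
Let $U$ be analytic. If $r<n$ and $r\in\{1,n-1\}$, then $U$ has a continuous symmetry. Consequently, for $n\le3$, $U$ is obstructed if and only if it has a continuous symmetry.
\end{proposition}

\begin{proof}
If $r=n$, then $U$ is not obstructed, by analyticity and Lemma~\ref{rank}. So the second statement follows from the first and Example~\ref{sym}. For the first, it suffices by analyticity to find a nonzero infinitesimal motion that annihilates $U$ on an open set.

\emph{Case $r=1$.} Take $a_1=U$. Equation~(\ref{hat}) says that near $x_0$, $U$ is a function of the signed distance to the hypersurface $L$. Hence
\[
\nabla U(y+vN(y))=\hat U'(v)N(y)
\]
for small $v$, and then for all $v\in\R$ by analyticity. Differentiating along a principal direction $e$, with $dN(e)=\kappa e$, gives $(1+v\kappa)\nabla^2U\,e=\kappa\hat U'(v)e$. So $\hat U'(-1/\kappa)=0$ whenever $\kappa\ne0$. As $\hat U'(0)\neq0$, the zeros of $\hat U'$ are countable. The ordered principal curvatures are continuous, and are thus constant on $L$. By the theorem of Levi-Civita and Segre (Chap.~3 of Ref.~\cite{CR}), a connected Euclidean hypersurface with constant principal curvatures is an open part of a hyperplane, a sphere, or a spherical cylinder. In each case, the signed distance has a continuous symmetry.

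\emph{Case $r=n-1$.} Parametrize a short arc of $L$ by arc length as $y(s)$, with $y(0)=x_0$. The orthonormal frame $(e,N)$ along it obeys
\begin{equation}
y'=e,\qquad e'=N\kappa,\qquad N'=NA-e\,\kappa^{\mathrm T}, \label{frame}
\end{equation}
with $\kappa(s)\in\R^r$ and $A(s)$ antisymmetric. We show that $\kappa$ and $A$ are constant. For $\Psi(s,v)=y(s)+N(s)v$ we have $\partial_s\Psi=(1-\kappa\cdot v)e+NAv$. Differentiating $a\circ\Psi=\hat a(v)$ gives
\begin{equation}
N^{\mathrm T}\nabla a(\Psi)=\nabla\hat a,\qquad(1-\kappa\cdot v)\,e\cdot\nabla a(\Psi)=-\nabla\hat a\cdot Av. \label{components}
\end{equation}
For small $v$ it follows that
\[
\Gamma(a_i,a_j)\circ\Psi=\nabla\hat a_i\cdot\nabla\hat a_j+(\nabla\hat a_i\cdot\eta)(\nabla\hat a_j\cdot\eta),\qquad
\eta:=\frac{A(s)v}{1-\kappa(s)\cdot v}.
\]
The left side is independent of $s$ by Lemma~\ref{normal}, and the $\nabla\hat a_i(v)$ form a basis of $\R^r$. Hence $\eta\otimes\eta$ is independent of $s$, and so is $\eta$ by continuity. Its linear term in $v$ shows that $A$ is constant. If $A\neq0$, then $Av\ne0$ for a dense set of $v$, so $\kappa$ is constant too.

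Suppose that $A=0$. By Eq.~(\ref{components}) and continuity, $\nabla a(\Psi(s,v))=N(s)\nabla\hat a(v)$ for all $v$. Differentiate in $s$ at a point with $\kappa(s)\cdot v=1$, where $\partial_s\Psi=0$. We obtain $\kappa(s)\cdot\nabla\hat a(v)=0$ for all $a\in\mathcal A$. Thus the analytic function $\delta=\det(\nabla\hat a_1,\ldots,\nabla\hat a_r)$ vanishes at every such $v$. If $\kappa(s)\cdot v_0$ were nonconstant for some $v_0$, the points $v_0/(\kappa(s)\cdot v_0)$ would cover a segment of the line $\R v_0$. Then $\delta$ would vanish on the whole line, contrary to $\delta(0)\ne0$. So $\kappa$ is constant in this case also.

Equation~(\ref{frame}) now has constant coefficients. The moving frame $(y,e,N)$ is therefore an orbit of a nontrivial one-parameter group $\{g_s\}$ of motions, and $g_s\Psi(s',v)=\Psi(s+s',v)$. Since $\Psi$ is a local diffeomorphism at $(0,0)$ and $U\circ\Psi=\hat U(v)$, the generator of $\{g_s\}$ annihilates $U$ near $x_0$.
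\end{proof}

\subsection{Nonergodicity without continuous symmetry}

The proof of Lemma~\ref{normal} shows that an obstructed analytic potential is locally constant along the leaves of a Riemannian foliation. The leaves need not be orbits of a group of motions. The classical example is the octonionic Hopf fibration (see Ref.~\cite{Radeschi}). Its fibers are totally geodesic in $S^{15}$, and for such fibrations the vertical part of the kinetic energy is known to be conserved (cf.\ Ref.~\cite{BB}). We use two copies of it, so that the effect of the friction cancels in a ratio.

Let $e_1,\ldots,e_8$ be an orthonormal basis of the octonions $\mathbb O$. On $\R^{16}=\mathbb O^2$ define
\[
P_i(y_1,y_2)=(e_iy_2,\bar e_iy_1)\quad(1\le i\le8),\qquad P_9(y_1,y_2)=(y_1,-y_2).
\]
These are symmetric matrices with $P_iP_j+P_jP_i=2\delta_{ij}$. In particular $P_iy\cdot P_jy=\delta_{ij}|y|^2$. Put $\pi_i(y)=y\cdot P_iy$. Then $\pi_1,\ldots,\pi_8$ are the components of $2y_1\bar y_2$, and $\pi_9=|y_1|^2-|y_2|^2$. Hence $\sum_i\pi_i(y)^2=|y|^4$, and taking the gradient gives
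\begin{equation}
\sum_{i=1}^9\pi_i(y)P_iy=|y|^2y. \label{hopf}
\end{equation}

For $n\ge32$, write $x=(x',x'',x''')\in\R^{16}\times\R^{16}\times\R^{n-32}$, and similarly for $p$. Define
\[
J'=|x'|^2|p'|^2-\sum_{i=1}^9(p'\cdot P_ix')^2,
\]
and define $J''$ in the same way from $(x'',p'')$.

\begin{lemma}\label{ratio}
If $U$ is a smooth function of the quantities $\pi_i(x')$, $\pi_i(x'')$, $|x'|^2$, $|x''|^2$, and $x'''$, then $J'/(J'+J'')$ is a nonconstant element of $\mathcal I(U)$.
\end{lemma}

\begin{proof}
We have $J'=|x'|^2|p'_\perp|^2$, where $p'_\perp$ is the component of $p'$ orthogonal to the nine vectors $P_ix'$. Thus $J'>0$ a.e. By Eq.~(\ref{hopf}), $x'$ lies in the span of these vectors, and hence so does $\nabla_{x'}U$. A kick does not change $p'_\perp$, so $C_UJ'=0$. Applying Eq.~(\ref{hopf}) to $p'$ gives
\[
DJ'=2x'\cdot\Big(|p'|^2p'-\sum_i\pi_i(p')P_ip'\Big)=0.
\]
Finally, $SJ'=2J'$. The same relations hold for $J''$, so the ratio is invariant under all three flows. It takes values in $[0,1]$, and it changes when $p'$ alone is rescaled.
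\end{proof}

\begin{proposition}\label{hidden}
Let $n\ge32$, $c\ge0$, and $V(y)=\sum_{i=1}^9i\,\pi_i(y)^2$. The quartic potential
\begin{equation}
U(x)=\frac12|x'|^2+|x''|^2+\frac12\sum_{j=1}^{n-32}(j+2)(x'''_j)^2+V(x')+V(x'')+c|x|^4 \label{quartic}
\end{equation}
is obstructed, and only finitely many Euclidean isometries preserve it. It is strictly convex for large $c$.
\end{proposition}

\begin{proof}
Lemma~\ref{ratio} shows that $U$ is obstructed. Convexity follows because the Hessian of $|x|^4$ is at least $4|x|^2$, while that of $V(x')+V(x'')$ is $O(|x|^2)$.

An isometry preserving $U$ fixes its unique minimum $0$. It is therefore orthogonal and preserves the quadratic part of $U$. Hence it acts by a sign on each $x'''_j$, and on each of $x'$ and $x''$ by a matrix $O\in O(16)$ that preserves $V$. The functions $V_j=\sum_ii^j\pi_i^2$ satisfy $\Gamma(V,V_j)=16|y|^2V_{j+1}$. So $O$ preserves every $V_j$, and thus every $\pi_i^2$. It follows that $O^{\mathrm T}P_iO=\pm P_i$ for each $i$. Two such matrices with the same nine signs differ by an orthogonal matrix that commutes with all $P_i$. The Clifford algebra generated by $P_1,\ldots,P_8$ is the full algebra of real $16\times16$ matrices, so this matrix is $\pm1$. There are thus at most $2^{10}$ choices of $O$.
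\end{proof}

For the original NH equation, one Hopf block is enough. Indeed, $\dot J'=2\lambda J'$, and $U+|p|^2/2+\zeta^2/2Q$ has time derivative $n\lambda$. Hence $J'\exp[-(2U+|p|^2+\zeta^2/Q)/n]$ is conserved for every $Q$. Omitting $x''$ from Eq.~(\ref{quartic}) thus gives nonergodic NH systems without continuous symmetry for all $n\ge16$.

\section{Modulated Nos\'e-Hoover dynamics\label{sec:mod}}

We now construct thermostats with as few invariant functions as possible. Their coupling constants are driven by an auxiliary flow, which is fixed once and for all.

\begin{lemma}\label{driver}
There is a smooth field $b$ on $\R^3$ with a complete flow $\{\psi_t\}$ that preserves the probability measure $d\nu\propto(1+|z|^2)^{-2}dz$ and is ergodic.
\end{lemma}

\begin{proof}
Every closed connected Riemannian manifold of dimension at least three carries an ergodic volume-preserving $C^\infty$ flow~\cite{Anosov,HPT}. Let $b_0$ generate such a flow on the round sphere $S^3$. In stereographic coordinates $z$, the volume density is proportional to $(1+|z|^2)^{-3}$. The function $(1+|z|^2)^{-1}$ is smooth on $S^3$ and vanishes only at the pole. Hence $b=(1+|z|^2)^{-1}b_0$ is complete on $\R^3$ and preserves $\nu$. Apart from the orbit of $b_0$ through the pole, which is a null set, the two fields have the same orbits. So $b$ is ergodic.
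\end{proof}

Let $w=(x,p,\xi)\in\R^{2n+\ell}$ and $X_0=D-C_U$. Let $I\subset\R^q$ be any compact box with nonempty interior. For a smooth \emph{modulation} $h:\R^3\to I$, consider
\begin{equation}
\dot w=X_0(w)+\sum_{j=1}^qh_j(z)Y_j(w),\qquad\dot z=b(z). \label{mod}
\end{equation}
We use three choices of the fields $Y_j$.

\emph{Scheme A (modulated mass).} Here $\ell=q=1$ and $Y_1=Y:=-\xi S+(|p|^2-n)\partial_\xi$, so that
\[
\dot p=-\nabla U-h(z)\,\xi\,p,\qquad\dot\xi=h(z)(|p|^2-n).
\]
For $h\equiv Q^{-1/2}$ this is the original NH equation with $\zeta=Q^{1/2}\xi$.

\emph{Scheme B (two couplings).} Here $\ell=1$, $q=2$, $Y_1=Y$, and $Y_2=\xi Y+S$, so that
\[
\dot p=-\nabla U-\big[h_1(z)\xi+h_2(z)(\xi^2-1)\big]p,\qquad
\dot\xi=\big[h_1(z)+h_2(z)\xi\big](|p|^2-n).
\]

\emph{Scheme C (splitting).} Here $\ell=q=n$ and $Y_i=-\xi_ip_i\partial_{p_i}+(p_i^2-1)\partial_{\xi_i}$, so that
\[
\dot p_i=-\partial_iU-h_i(z)\,\xi_i\,p_i,\qquad\dot\xi_i=h_i(z)(p_i^2-1).
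\]
For constant $h_i>0$ this is the splitting NH equation of Ref.~\cite{FMF} with $\mathbf Q=\mathrm{diag}(h_i^{-2})$.

Put $\mathcal E=U+|p|^2/2+|\xi|^2/2$, and let $\mu_U$ be the probability measure proportional to $e^{-\mathcal E}dw$. Each of the fields above satisfies the Liouville equation $Y_j\mathcal E=\operatorname{div}Y_j$. The common value is $-n\xi$ for $Y$, $|p|^2-n\xi^2$ for $\xi Y+S$, and $-\xi_i$ in Scheme C. Also $X_0\mathcal E=\operatorname{div}X_0=0$. These values give
\begin{equation}
|\dot{\mathcal E}|\le c\,(1+\mathcal E-\inf U), \label{energy}
\end{equation}
with $c$ depending only on $n$ and $I$. Hence $p$, $\xi$, and then $x$ stay bounded on finite time intervals. The flow of Eq.~(\ref{mod}) is thus complete and preserves $\mu_U\otimes\nu$, whose $(x,p)$ marginal is the BG distribution. Schemes A and B are NH type thermostats with $\zeta=(\xi,z)\in\R^4$.

We denote by $\mathcal J_U$ the space $\mathcal I(U)$ in Scheme B, and the space of constants in Schemes A and C. Its elements are annihilated by $X_0$ and all $Y_j$. The following lemma is a converse that allows a dependence on time.

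\begin{lemma}\label{rigid}
In Scheme A, assume that $\Delta_U\neq0$ a.e. Let $G(s,w)$ be bounded and measurable on $(0,\tau)\times\R^{2n+\ell}$, with
\begin{equation}
(\partial_s+X_0)G=0,\qquad Y_jG=0\quad(j=1,\ldots,q). \label{G}
\end{equation}
Then $G$ is independent of $s$ and belongs to $\mathcal J_U$.
\end{lemma}

\begin{proof}
\emph{Scheme B.} $G$ is annihilated by $S=Y_2-\xi Y_1$, by $Z:=Y_1+\xi S=(|p|^2-n)\partial_\xi$, and by $[S,Z]-2Z=2n\partial_\xi$. It is also annihilated by $[S,\partial_s+X_0]=D+C_U$ and by $[S,D+C_U]=D-C_U$. Hence it is annihilated by $D$, $C_U$, and $\partial_s$.

\emph{Scheme C.} Fix the signs of $p_1,\ldots,p_n$. In the corresponding half plane of $(p_i,\xi_i)$, the field $Y_i$ has the strictly convex proper first integral
\[
E_i=p_i^2/2-\ln|p_i|+\xi_i^2/2,
\]
and it vanishes only at the minimum, where $E_i=1/2$. Each other level set is a single periodic orbit. Averaging over these orbits and using Lemma~\ref{weak}, we get $G=\hat G(s,x,E)$ a.e., with $E\in(1/2,\infty)^n$. Where all $\xi_i>0$, we can use $(x,E,p)$ as coordinates. The first equation of (\ref{G}) becomes
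\[
\partial_s\hat G+\sum_ip_i\,(\partial_{x_i}-\partial_iU\,\partial_{E_i})\hat G+\sum_ip_i^{-1}\,\partial_iU\,\partial_{E_i}\hat G=0.
\]
Near any $(s,x,E)$, the variable $p$ ranges over an open set, on which the functions $1,p_i,p_i^{-1}$ are linearly independent. Therefore $\partial_s\hat G=0$, $\partial_{x_i}\hat G=0$, and $\partial_iU\,\partial_{E_i}\hat G=0$.

Since $e^{-U}$ is integrable, no directional derivative of $U$ vanishes identically. So $\hat G$ is constant, and $G$ depends only on the signs of the $p_i$. On the whole space, Eq.~(\ref{G}) now reads $\nabla U(x)\cdot\partial_pG=0$ for all $x$. The vectors $\nabla U(x)$ span $\R^n$, so $G$ is constant.

\emph{Scheme A.} For $n=1$ this is Scheme C. Let $n\ge2$, and put $\sigma=e^{-\mathcal E/n}$ and $\tilde p=\sigma p$. The field $Y$ preserves $x$ and $p/|p|$. As above, its orbits in the half plane of $(|p|,\xi)$ are the level sets of
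\[
E=|p|^2/2-n\ln|p|+\xi^2/2.
\]
Since $|\tilde p|=e^{-(U+E)/n}$, we have $G=\hat G(s,x,\tilde p)$ a.e., where $\hat G$ is defined for $0<|\tilde p|<e^{-(U(x)+\min E)/n}$. Where $\xi>0$, we can use $(x,\tilde p,\sigma)$ as coordinates. As $X_0\sigma=0$, the first equation of (\ref{G}) becomes
\[
\partial_s\hat G+\sigma^{-1}\,\tilde p\cdot\partial_x\hat G-\sigma\,\nabla U\cdot\partial_{\tilde p}\hat G=0.
\]
Near any $(s,x,\tilde p)$, the variable $\sigma$ ranges over an interval, so the three terms vanish separately. Equation~(\ref{closure}), in the variables $(x,\tilde p)$, gives $\partial_{\tilde p}\hat G=0$ where $\Delta_U(x)\ne0$. A punctured ball in $\R^n$ is connected, so $\hat G$ depends only on $x$. Then $\tilde p\cdot\partial_x\hat G=0$ shows that it is constant.
\end{proof}

\section{Ergodicity for a generic modulation\label{sec:erg}}

Let $\mathcal H=C^\infty(\R^3,I)$, with the topology of locally uniform convergence of all derivatives. This space is completely metrizable. A property is \emph{generic} if it holds on a countable intersection of dense open subsets of $\mathcal H$. By Baire's theorem, such an intersection is dense.

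For an integer $d\ge1$, let $\mathcal P_d$ be the set of polynomials $U$ on $\R^n$ whose degree and absolute values of coefficients are at most $d$, and which satisfy
\[
U(x)\ge|x|^{1/d}-d\ \text{ for all }x,\qquad\max_{|x|\le1}|\Delta_U(x)|\ge1/d.
\]
This set is compact. The next proposition is proved in the Appendix.

\begin{proposition}\label{generic}
Fix one of the three schemes and the box $I$. Let $\mathcal K$ be either $\mathcal P_d$ or a set consisting of one confining potential. In Scheme A, assume that $\Delta_U\ne0$ a.e.\ for $U\in\mathcal K$. For generic $h\in\mathcal H$ the following holds: for every $U\in\mathcal K$, the bounded invariant functions of Eq.~(\ref{mod}) are exactly the elements of $\mathcal J_U$.
\end{proposition}

\begin{theorem}\label{main}
For every confining potential $U$ there is a smooth NH type thermostat, with $m=4$ and with the BG distribution as the physical marginal of its invariant measure, whose bounded invariant functions are exactly the elements of $\mathcal I(U)$. Hence all NH type thermostats for $U$ are nonergodic if and only if Eq.~(\ref{three}) has a bounded nonconstant solution. In particular, statements (i)--(iv) of the Introduction hold.
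\end{theorem}

\begin{proof}
Apply Proposition~\ref{generic} to Scheme B with $\mathcal K=\{U\}$, and use Proposition~\ref{easy} for the other direction. Statements (i)--(iv) then follow from Proposition~\ref{ho}, Lemma~\ref{rank}, Proposition~\ref{low}, and Proposition~\ref{hidden}, respectively.
\end{proof}

\begin{theorem}\label{mass}
Let the box $I$ be arbitrary, however small.
\begin{itemize}
\item[(a)] If $\Delta_U\ne0$ a.e., then Scheme A is ergodic for generic $h$.
\item[(b)] For generic $h$, Scheme A is ergodic simultaneously for all polynomials $U$ with $\Delta_U\not\equiv0$ and $U(x)\to\infty$ as $|x|\to\infty$. With such an $h$, it is ergodic for an $n$HO if and only if the frequencies are distinct.
\item[(c)] For every confining $U$, Scheme C is ergodic for generic $h$.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (a) and (c) are Proposition~\ref{generic} with $\mathcal K=\{U\}$. A polynomial that tends to infinity grows at least like a positive power of $|x|$, because $t\mapsto\min_{|x|=t}U(x)$ is semialgebraic. So every $U$ in (b) belongs to some $\mathcal P_d$, and we intersect the generic sets over $d$. The last assertion of (b) follows from Lemma~\ref{rank} and Propositions~\ref{easy} and~\ref{ho}.
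\end{proof}

We close with three remarks. First, for the isotropic $2$HO, the two invariant sets $\{x_1p_2-x_2p_1\gtrless0\}$ of Ref.~\cite{FMF} are exactly the ergodic components of Scheme B with generic $h$. Thus their decomposition cannot be refined for the class as a whole. Second, part (c) applies to the isotropic $n$HO and to the potential (\ref{quartic}). It proves that splitting the friction removes every obstruction when the masses may be modulated. It does not decide the ergodicity of the splitting NH equation with a constant matrix $\mathbf Q$. Third, the least $n$ for which an analytic potential without continuous symmetry is obstructed lies between $4$ and $32$. We have not determined it.

\section*{Appendix}

We prove Proposition~\ref{generic}. The idea is to insert independent random couplings each time $z$ passes through a distant region, and then to imitate this randomness by one function $h$.

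\emph{Step 1: Continuity.} For a measurable signal $u:[0,T]\to I$, let $\Phi^u_t$ be the solution map of $\dot w=X_0+\sum_ju_j(t)Y_j$. It preserves $\mu_U$. By Eq.~(\ref{energy}), solutions that start in a compact set remain up to time $T$ in a compact set independent of $u$ and of $U\in\mathcal K$. By Gronwall's inequality, $\Phi^u_tw$ is uniformly continuous in $(u,U)$, with the $L^1$ distance for $u$. This holds uniformly for $t\le T$ and $w$ in a compact set. In particular, $u\mapsto g\circ\Phi^u_t$ is continuous in $L^2(\mu_U)$ for every $g\in L^2(\mu_U)$, as one sees by approximating $g$ by continuous functions with compact support. The elements of $\mathcal J_U$ are invariant under $\Phi^u_t$ for step signals by Lemma~\ref{weak}, and hence for all signals.

Fix a continuous function $f(w,z)$ with compact support. For Borel functions $h:\R^3\to I$, put
\begin{align*}
\Xi_T(z,u,U)&=\int\Big|\frac1T\int_0^Tf(\Phi^u_tw,\psi_tz)\,dt\Big|^2d\mu_U(w),\\
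e_T(h,U)&=\int\Xi_T(z,h(\psi_\cdot z),U)\,d\nu(z).
\end{align*}
The measures $\mu_U$, $U\in\mathcal K$, are tight and depend continuously on $U$ in total variation. So $\Xi_T$ is bounded and uniformly continuous in $(u,U)$, uniformly in $z$. By invariance of $\nu$,
\[
\int\|h(\psi_\cdot z)-h'(\psi_\cdot z)\|_{L^1[0,T]}\,d\nu(z)=T\|h-h'\|_{L^1(\nu)}.
\]
Hence $e_T$ is uniformly continuous in $(h,U)$, with the $L^1(\nu)$ distance for $h$.

\emph{Step 2: Reduction to a density statement.} In $L^2(\mu_U\otimes\nu)$, let $\Pi_U$ be the orthogonal projection onto the closure of $\mathcal J_U$. For $h\in\mathcal H$, let $\Pi_{h,U}$ be the projection onto the invariant functions of Eq.~(\ref{mod}). The range of $\Pi_{h,U}$ contains that of $\Pi_U$, and $\Pi_{h,U}$ maps each finite time average of $f$ to $\Pi_{h,U}f$. Therefore
\[
\|\Pi_Uf\|^2\le\|\Pi_{h,U}f\|^2\le e_T(h,U)\quad\text{for all }T>0.
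\]
Convergence in $\mathcal H$ implies convergence in $L^1(\nu)$. By Step 1, the set
\[
\mathcal O(f,\epsilon)=\Big\{h\in\mathcal H\ \Big|\ \sup_{U\in\mathcal K}\big(e_T(h,U)-\|\Pi_Uf\|^2\big)<\epsilon\text{ for some }T\Big\}
\]
is open. Let $f$ run through a countable set that is dense, in the uniform norm, among the continuous functions with compact support, and let $\epsilon=1,1/2,1/3,\ldots$. If $h$ lies in all these sets, then $\Pi_{h,U}=\Pi_U$ for all $U\in\mathcal K$. This is the desired conclusion, since Eq.~(\ref{three}) is preserved under $L^2$ limits.

It remains to show that $\mathcal O(f,\epsilon)$ is dense. Given $h_0\in\mathcal H$ and a closed ball $B\subset\R^3$, we find $h\in\mathcal O(f,\epsilon)$ with $h=h_0$ on $B$.

\emph{Step 3: A random model.} By ergodicity, $b\ne0$ a.e. Choose a small closed disk $\Sigma$ transverse to $b$, and $\tau>0$, such that $(y,s)\mapsto\psi_sy$ embeds $\Sigma\times[0,\tau]$ into $\R^3\setminus B$. We call its image the flow box. Almost every orbit crosses $\Sigma$ infinitely often in both time directions. Let $R$ be the return map and $t_\Sigma(y)>\tau$ the return time. Up to null sets, $\{\psi_t\}$ is the special flow over $R$ with roof $t_\Sigma$. The map $R$ preserves the flux measure on $\Sigma$ and is ergodic.

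Let $\Theta$ be a countable set of step signals $[0,\tau]\to I$ that is $L^1$ dense among all signals. Give each element a positive probability. At each crossing of $\Sigma$, draw an independent element of $\Theta$ and use it as the signal for the next $\tau$ units of time. Then use $h_0(z)$ until the next crossing. Formally, this is the special flow with roof $t_\Sigma(y)$ over the map
\[
\big(y,(\theta_j)_{j\in\mathbb Z},w\big)\mapsto\big(Ry,(\theta_{j+1})_{j\in\mathbb Z},\tilde\Phi_y\Phi^{\theta_0}_\tau w\big),
\]
where $\tilde\Phi_y$ is the solution map for the signal $h_0(\psi_ty)$ from time $\tau$ to time $t_\Sigma(y)$. This flow preserves the product of $\nu$, the law of $(\theta_j)$, and $\mu_U$.

We claim that the infinite time average $f^*$ of $f$ in this model equals $\Pi_Uf$. Being invariant, $f^*$ is a function of $(y,(\theta_j),w)$. By Birkhoff's theorem, the forward and backward averages agree a.e. The forward average does not depend on $(\theta_j)_{j<0}$, and the backward average does not depend on $(\theta_j)_{j\ge0}$. By independence, $f^*=g_y(w)$ does not depend on $(\theta_j)$ at all.

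Put $\tilde g_y=g_{Ry}\circ\tilde\Phi_y$. For a.e.\ $y$, invariance of $f^*$ gives
\begin{equation}
g_y=\tilde g_y\circ\Phi^u_\tau\quad\text{in }L^2(\mu_U) \label{allsignals}
\end{equation}
for all $u\in\Theta$. By Step 1, this holds for every signal $u$. For $c,c'\in I$, take the signal equal to $c$ on $[0,s]$ and to $c'$ on $(s,\tau]$. Writing $\Phi^c_t$ for the flow with constant signal $c$, we obtain
\[
g_y\circ\Phi^c_{-s}=\tilde g_y\circ\Phi^{c'}_{\tau-s}.
\]
Thus $G(s,\cdot):=g_y\circ\Phi^c_{-s}$ does not depend on $c$. By Eq.~(\ref{transport}),
\[
\Big(\partial_s+X_0+\sum_jc_jY_j\Big)G=0\quad\text{for all }c\in I.
\]
Since $I$ has nonempty interior, $G$ satisfies Eq.~(\ref{G}). Lemma~\ref{rigid} and the $L^2$ continuity of $G$ in $s$ give $g_y=G(0,\cdot)\in\mathcal J_U$. So $g_y$ is invariant under all solution maps, and Eq.~(\ref{allsignals}) yields $g_{Ry}=g_y$. As $R$ is ergodic, $g_y$ is independent of $y$. Hence $f^*\in\mathcal J_U$. Now $f^*$ is the projection of $f$ onto the invariant functions of the model, and these include $\mathcal J_U$. The claim follows.

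Let $u^z$ be the random signal along the orbit of $z$, and let $\mathbb E$ denote expectation over the random choices. The squared norm of the average of $f$ over $[0,T]$ in the model is
\[
e^*_T(U)=\int\mathbb E\,\Xi_T(z,u^z,U)\,d\nu(z).
\]
It is continuous in $U$, it satisfies $e^*_{2T}\le e^*_T$, and it tends to $\|\Pi_Uf\|^2$ as $T\to\infty$. The limit is continuous on $\mathcal K$. Indeed, for $\mathcal K=\mathcal P_d$ it equals $|\int f\,d\mu_Ud\nu|^2$ by Lemma~\ref{rank}. By Dini's theorem along powers of two, we can fix $T$ such that
\begin{equation}
\sup_{U\in\mathcal K}\big(e^*_T(U)-\|\Pi_Uf\|^2\big)<\epsilon/3. \label{dini}
\end{equation}

\emph{Step 4: Removing the randomness.} Partition $\Sigma$ into finitely many Borel cells of diameter at most $1/k$. Assign to each cell an independent random element of $\Theta$, with the law used above. For $y\in\Sigma$ and $0\le s\le\tau$, put $h^{(k)}(\psi_sy)=\theta(s)$, where $\theta$ is the element assigned to the cell of $y$. Outside the flow box, put $h^{(k)}=h_0$.

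Almost every orbit of $\{\psi_t\}$ is dense, and hence not periodic. So for a.e.\ $z$, the finitely many crossings of $\Sigma$ during $[-\tau,T]$ occur at distinct points. For large $k$ they lie in distinct cells, and then $h^{(k)}(\psi_\cdot z)$ has the same law on $[0,T]$ as $u^z$. Similarly, a.e.\ pair $(z,z')$ lies on two different orbits, and their two signals are independent for large $k$. Dominated convergence gives, for each $U\in\mathcal K$,
\[
\mathbb E\,e_T(h^{(k)},U)\to e^*_T(U),\qquad\mathbb E\big[e_T(h^{(k)},U)^2\big]\to e^*_T(U)^2 .
\]
Thus $e_T(h^{(k)},U)\to e^*_T(U)$ in probability. These functions of $U$ are equicontinuous by Step 1, and $\mathcal K$ is compact. Using a finite net in $\mathcal K$, we find a $k$ and a realization $\bar h$ of $h^{(k)}$ with
\[
\sup_{U\in\mathcal K}|e_T(\bar h,U)-e^*_T(U)|<\epsilon/3.
\]

Finally, take a smooth $\chi:\R^3\to[0,1]$ that equals $0$ on $B$ and $1$ on the flow box. Let $\bar h_\delta$ be mollifications of $\bar h$ with a nonnegative kernel. Since $I$ is convex, $h=(1-\chi)h_0+\chi\bar h_\delta$ belongs to $\mathcal H$. It equals $h_0$ on $B$, and it tends to $\bar h$ in $L^1(\nu)$ as $\delta\to0$. For small $\delta$, Step 1 gives $\sup_U|e_T(h,U)-e_T(\bar h,U)|<\epsilon/3$. With Eq.~(\ref{dini}), this shows that $h\in\mathcal O(f,\epsilon)$, and Proposition~\ref{generic} is proved.

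\end{document}
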